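\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tolaw}{\overset{\rm law}{\longrightarrow}}
\newcommand{\eqlaw}{\overset{\rm law}{=}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{A short proof of the limit theorem for drift estimators\\
in the Hermite-driven Vasicek model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the equation $dX_t=a(b-X_t)dt+dZ_t$, where $Z$ is a Hermite process of order
$q\geq1$ and index $H\in(\frac12,1)$. Nourdin and Tran showed that the moment estimators of
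$(a,b)$ are strongly consistent, and they described their joint fluctuations for every $q$ and $H$.
We give a short proof of this theorem that uses no earlier limit theorem for quadratic functionals.
One application of H\"older's inequality controls every chaotic component of the squared
solution. The leading component is the Rosenblatt kernel convolved with an approximate identity.
The proof identifies the non-Gaussian limit almost surely, and it corrects three constants in the
original statements.
\end{abstract}

\section{Introduction}

This paper is about the estimation of the parameters $a>0$ and $b\in\R$ in the model
\begin{equation}\label{model}
X_0=0,\qquad dX_t=a(b-X_t)dt+dZ_t,\quad t\geq0,
\end{equation}
whose solution is
\[
X_t=b(1-e^{-at})+\int_0^te^{-a(t-u)}dZ_u .
\]
The noise $Z=Z^{q,H}$ is a Hermite process of order $q\geq1$ and index $H\in(\frac12,1)$, see
Section~\ref{sec:hermite}. For $q=1$ it is a fractional Brownian motion, and (\ref{model}) is of the
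type used by Comte and Renault \cite{CR} for volatility with long memory. For $q\geq2$ the noise has
the same covariance but is not Gaussian.

Nourdin and Tran \cite{NT} determined the asymptotic behavior of the moment estimators of $(a,b)$
in all cases. Their proof imports three limit theorems: the non-central theorem of Tran \cite{Tran},
obtained through spectral representations, and the central theorems of \cite{NNZ} for $H<\frac34$ and
of \cite{HNZ} for $H=\frac34$. To these it adds a Cauchy criterion checked on all contractions, the
Peccati--Tudor theorem, and hypercontractivity combined with the Borel--Cantelli lemma. Tran's theorem
was later proved again, for more general functionals, by Garino, Nourdin, Nualart and Salamat
\cite{GNNS} and by Gehringer \cite{Ge}. The first of these papers relies on a power counting theorem
and the Hardy--Littlewood--Sobolev inequality, and the second on an analysis of contraction graphs and
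on spectral representations. For the Gaussian case, see also Hu and Nualart \cite{HN} and the recent
Berry--Esseen bounds of Douissi \cite{Do}.

Our purpose is to show that the theorem of \cite{NT} needs none of this. Apart from the definitions
and textbook analysis, we use only the product formula for multiple integrals and Birkhoff's theorem.

We now state the results. Throughout the paper,
\[
\delta=\frac{2(1-H)}{q},\qquad \kappa=H(2H-1).
\]
Observe that $\delta<\frac12$ exactly when $q\geq2$, or $q=1$ and $H>\frac34$.

\begin{defi}
Let $q$ and $H$ be known, and let $X$ be observed on $[0,T]$. The estimators of $b$ and $a$ are
\[
\widehat b_T=\frac1T\int_0^TX_tdt,\qquad
\widehat a_T=\Big(\frac{\alpha_T}{H\Gamma(2H)}\Big)^{-\frac1{2H}},
\quad\text{where }\ \alpha_T=\frac1T\int_0^TX_t^2dt-\widehat b_T^{\,2}.
\]
(The value given to $\widehat a_T$ when $\alpha_T=0$ plays no role.)
\end{defi}

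The non-Gaussian limits involve a random variable $G_\infty$, which the next statement constructs.

\begin{prop}\label{prop:G}
Assume that $\delta<\frac12$. For $\lambda>0$, set $U_\lambda(t)=\int_0^te^{-\lambda(t-u)}dZ_u$ and
\[
G_\lambda=\lambda^{2H+\delta}\int_0^1\big(U_\lambda(t)^2-\E[U_\lambda(t)^2]\big)dt .
\]
As $\lambda\to\infty$, $G_\lambda$ converges in $L^2(\Omega)$ to a limit $G_\infty$, which is therefore
measurable with respect to $Z$. Almost surely,
\begin{equation}\label{Ginf}
G_\infty=\frac{\sqrt2\,q\,\kappa\,\Gamma(2H-1+\delta)}{\sqrt{(1-\delta)(1-2\delta)}}\;Z_1^{2,1-\delta},
\end{equation}
where $Z^{2,1-\delta}$ is the Rosenblatt process built on the same Brownian motion as $Z$.
\end{prop}

\begin{theorem}\label{main}
Let $q\geq1$, $H\in(\frac12,1)$, $a>0$ and $b\in\R$, and let $N,N'$ be independent standard normal
variables. The following holds as $T\to\infty$.
\begin{enumerate}
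\item {\rm [Consistency]} $(\widehat a_T,\widehat b_T)\to(a,b)$ almost surely.
\item {\rm [Fluctuations]}
\begin{itemize}
\item {\rm (Case $q=1$, $H<\frac34$)}
\begin{equation}\label{case1}
\Big(\sqrt T\,(\widehat a_T-a),\,T^{1-H}(\widehat b_T-b)\Big)\tolaw
\Big(\sqrt{\frac a2}\,\Gamma(2H)\,\sigma_H\,N,\ \frac{N'}a\Big),
\end{equation}
where
\[
\sigma_H=\frac{2H-1}{H\Gamma(2H)^2}
\bigg(\int_\R\Big(\int_{\R_+^2}e^{-u-v}|u-v-x|^{2H-2}dudv\Big)^2dx\bigg)^{1/2}.
\]
\item {\rm (Case $q=1$, $H=\frac34$)}
\begin{equation}\label{case2}
\Big(\sqrt{\frac T{\log T}}\,(\widehat a_T-a),\,T^{1/4}(\widehat b_T-b)\Big)\tolaw
\Big(\frac43\sqrt{\frac a\pi}\,N,\ \frac{N'}a\Big).
\end{equation}
\item {\rm (Case $q=1$, $H>\frac34$)}
\begin{equation}\label{case3}
\Big(T^{2(1-H)}(\widehat a_T-a),\,T^{1-H}(\widehat b_T-b)\Big)\tolaw
\Big(-\frac{a^{2H-1}}{2H^2\Gamma(2H)}\big(G_\infty-Z_1^2\big),\ \frac{Z_1}a\Big).
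\end{equation}
\item {\rm (Case $q\geq2$)}
\begin{equation}\label{case4}
\Big(T^{\delta}(\widehat a_T-a),\,T^{1-H}(\widehat b_T-b)\Big)\tolaw
\Big(-\frac{a^{1-\delta}}{2H^2\Gamma(2H)}\,G_\infty,\ \frac{Z_1}a\Big).
\end{equation}
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
These are Proposition 1.2 and Theorem 1.3 of \cite{NT}, with the same hypotheses, rates and modes of
convergence. Three constants printed in the arXiv version of \cite{NT} are incorrect and have been
changed.

(i) The coefficient of $N$ in (\ref{case1}) is printed as $-a^{1+4H}\sigma_H/(2H^2\Gamma(2H))$.
Scaling rules this out. When $b=0$, self-similarity shows that $\widehat a_T$ has the law of $a$ times
the estimator computed with parameter $1$ and horizon $aT$. The coefficient must therefore be
proportional to $\sqrt a$.

(ii) The coefficient of $N$ in (\ref{case2}) is printed as $\frac34\sqrt{a/\pi}$. It comes from the
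value $27/(64a^2)$ for a limiting standard deviation that equals $3/(4a^2)$, see (\ref{variance}).

(iii) The constant in (\ref{Ginf}) is $q$ times the constant $B_{H,q}$ of \cite{NT}. The second chaos
appears in the product formula with the coefficient $q\cdot q!$, which is taken to be $q!$ in the arXiv
version of \cite{Tran}. This does not affect (\ref{case3}) or (\ref{case4}).
\end{remark}

The simplification comes from two observations. First, the covariance of each chaotic kernel of the
squared stationary solution is an integral of the form $\int P^{1-\theta}Q^{\theta}$, in which
$\int P$ and $\int Q$ are squares of covariances of the solution itself. H\"older's inequality then
bounds all of them at once (Lemma~\ref{lem:holder}). Second, the kernel in the second chaos is an average
of translates of the Rosenblatt kernel, so it converges because translations are continuous in $L^2$.
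This gives the existence of $G_\infty$ and its law in a single step.

The rest of the argument uses known ideas. The chaos expansion and the dominance of the second chaos
are due to Tran \cite{Tran}, who also used H\"older's inequality to check that her kernels are
integrable. The decay rate in Lemma~\ref{lem:holder} appears in \cite{Ge}. The rescaled kernel in
(\ref{conv}) appears in \cite{GNNS}, where its convergence is obtained by estimating singular inner
products. Deducing consistency from the ergodic theorem is standard, see \cite{HN,GNNS,Do}. So is the
diagonalization of a Gaussian quadratic form, which we use for $q=1$ and $H\leq\frac34$. The final
reduction by the delta method follows \cite{NT}.

Section~\ref{sec:prelim} fixes the notation and proves the H\"older estimate.
Proposition~\ref{prop:G} is proved in Section~\ref{sec:G}. Sections~\ref{sec:cons} and \ref{sec:fluct}
prove the two parts of Theorem~\ref{main}.

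\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for
the norm and inner product of $L^2(\R^p)$. Constants denoted by $C$ never depend on $\lambda$, $T$ or
the time variables. All kernels to which we apply Fubini's theorem are nonnegative.

\subsection{Multiple Wiener--It\^o integrals}

Let $I_p$ be the multiple integral of order $p$ with respect to a two-sided Brownian motion $B$. It is
linear on $L^2(\R^p)$, and it is centered for $p\geq1$. It satisfies
$\|I_p(f)\|_2^2\leq p!\,\|f\|^2$, with equality for symmetric $f$. For symmetric $g\in L^2(\R^q)$, the
product formula reads
\begin{equation}\label{product}
I_q(g)^2-\E[I_q(g)^2]=\sum_{k=1}^q(q-k)!\binom qk^2I_{2k}(g\otimes_{q-k}g),
\end{equation}
where $(g\otimes_{q-k}g)(x,y)=\int_{\R^{q-k}}g(x,z)g(y,z)dz$ for $x,y\in\R^k$. See
\cite[Section 2.7]{NP}.

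\subsection{Hermite processes and their Wiener integrals}\label{sec:hermite}

With $\beta$ the Beta function, put
$\phi_u(\xi)=\beta(\frac{1-\delta}2,\delta)^{-1/2}(u-\xi)_+^{-(1+\delta)/2}$. Then
\begin{equation}\label{phi}
\int_\R\phi_u(\xi)\phi_v(\xi)d\xi=|u-v|^{-\delta}\quad(u\neq v),
\qquad \phi_{t-u}(\xi)=\phi_t(\xi+u).
\end{equation}

\begin{defi}
The Hermite process of order $q$ and index $H$ is the continuous version of
\[
Z_t=Z_t^{q,H}=\sqrt{\kappa/q!}\;I_q\Big(\int_0^t\phi_u^{\otimes q}du\Big).
\]
For $q=2$ it is called the Rosenblatt process.
\end{defi}

If $\int_{\R^2}|f(u)f(v)||u-v|^{2H-2}dudv<\infty$, the Wiener integral of $f$ is (see \cite{MT})
\[
\int_\R f\,dZ=\sqrt{\kappa/q!}\;I_q\Big(\int_\R f(u)\phi_u^{\otimes q}du\Big).
\]
For a $C^1$ integrand on a compact interval it agrees with the Riemann--Stieltjes integral, as one sees
on Riemann sums. Since $q\delta=2-2H$, (\ref{phi}) gives
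\begin{equation}\label{isometry}
\E\Big[\int_\R f\,dZ\int_\R g\,dZ\Big]=\kappa\int_{\R^2}f(u)g(v)|u-v|^{2H-2}dudv .
\end{equation}
In particular $\E[Z_T^2]=T^{2H}$. The shift invariance and the scaling of $B$ give, jointly in $f$,
\begin{equation}\label{invariance}
\int_\R f(u-h)dZ_u\eqlaw\int_\R f\,dZ,\qquad
\int_\R f(u/T)dZ_u\eqlaw T^H\int_\R f\,dZ\qquad(h\in\R,\ T>0).
\end{equation}

\subsection{Two facts about the stationary solution}

For $\lambda>0$ and $t\geq0$, let
\begin{equation}\label{Y}
Y^\lambda_t=\int_{-\infty}^te^{-\lambda(t-u)}dZ_u=U_\lambda(t)+e^{-\lambda t}Y_0^\lambda .
\end{equation}
The last expression provides a continuous version. By (\ref{invariance}), $Y^\lambda$ is strictly
stationary. By (\ref{isometry}), its covariance function is
\begin{equation}\label{rho}
\rho_\lambda(t)=\kappa\int_{\R_+^2}e^{-\lambda(u+v)}|t+u-v|^{2H-2}dudv=\lambda^{-2H}\rho(\lambda t),
\qquad\text{where }\rho=\rho_1 .
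\end{equation}
The first fact is well known (see \cite{CKM}), and we include its proof for completeness.

\begin{lemma}\label{lem:rho}
One has $\rho(0)=H\Gamma(2H)$, $\rho(t)\sim\kappa t^{2H-2}$ as $t\to\infty$, and
$0<\rho(t)\leq C(1+|t|)^{2H-2}$.
\end{lemma}

\begin{proof}
The image of the measure $e^{-u-v}dudv$ on $\R_+^2$ under $w=v-u$ is $\frac12e^{-|w|}dw$. Hence
$\rho(0)=\kappa\Gamma(2H-1)=H\Gamma(2H)$ and, for $t>0$,
\[
t^{2-2H}\rho(t)=\frac\kappa2\int_\R e^{-|w|}\,|1-w/t|^{2H-2}dw .
\]
The region $|w-t|<t/2$ contributes $O(te^{-t/2})$. Elsewhere the integrand is at most $2e^{-|w|}$, so
the right-hand side tends to $\kappa$ by dominated convergence. The last claim follows because $\rho$
is even and $\rho\leq\rho(0)$.
\end{proof}

We have $Y_t^\lambda=\sqrt{\kappa/q!}\,I_q\big(\int_0^\infty e^{-\lambda u}\phi_{t-u}^{\otimes q}du\big)$.
Thus (\ref{product}) and (\ref{phi}) yield
\begin{equation}\label{chaos}
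(Y^\lambda_t)^2-\rho_\lambda(0)=\sum_{k=1}^qc_kI_{2k}(f_{k,t}),\qquad
c_k=\frac{\kappa\,(q-k)!}{q!}\binom qk^2,
\end{equation}
where $c_1=q\kappa$ and
\begin{equation}\label{kernel}
f_{k,t}=\int_{\R_+^2}e^{-\lambda(u+v)}|u-v|^{-(q-k)\delta}\,
\phi_{t-u}^{\otimes k}\otimes\phi_{t-v}^{\otimes k}\,dudv .
\end{equation}
The kernel $f_{k,t}$ is a translate of $f_{k,0}$, so it is continuous in $t$ with values in
$L^2(\R^{2k})$. Averaging (\ref{chaos}) in time, we get
\[
A(\lambda,T):=\frac1T\int_0^T\big((Y^\lambda_t)^2-\rho_\lambda(0)\big)dt=\sum_{k=1}^qA_k(\lambda,T),
\qquad A_k(\lambda,T)=c_kI_{2k}\Big(\frac1T\int_0^Tf_{k,t}\,dt\Big).
\]
The second fact is the main estimate of the paper.

\begin{lemma}\label{lem:holder}
For all $q\geq1$, $H\in(\frac12,1)$, $1\leq k\leq q$ and $\lambda,T>0$,
\begin{equation}\label{holder}
\langle f_{k,s},f_{k,t}\rangle\leq\kappa^{-2}\rho_\lambda(0)^{2-2k/q}\rho_\lambda(t-s)^{2k/q}.
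\end{equation}
Consequently,
\begin{equation}\label{bounds}
\|(Y_t^\lambda)^2\|_2\leq C\lambda^{-2H}\qquad\text{and}\qquad
\|A_k(\lambda,T)\|_2^2\leq C\lambda^{-4H}\int_0^1(1+\lambda Tt)^{-2k\delta}dt .
\end{equation}
\end{lemma}

\begin{proof}
On $\R_+^4$, let $d\nu=e^{-\lambda(u+v+u'+v')}dudvdu'dv'$ and
\[
P=|u-v|^{2H-2}|u'-v'|^{2H-2},\qquad Q=|t-s+u-u'|^{2H-2}|t-s+v-v'|^{2H-2}.
\]
By (\ref{phi}), (\ref{kernel}) and H\"older's inequality,
\[
\langle f_{k,s},f_{k,t}\rangle=\int P^{1-k/q}Q^{k/q}d\nu
\leq\Big(\int Pd\nu\Big)^{1-k/q}\Big(\int Qd\nu\Big)^{k/q}.
\]
By (\ref{rho}), the last two integrals equal $\kappa^{-2}\rho_\lambda(0)^2$ and
$\kappa^{-2}\rho_\lambda(t-s)^2$. This proves (\ref{holder}).

By Lemma~\ref{lem:rho}, the right-hand side of (\ref{holder}) is at most
$C\lambda^{-4H}(1+\lambda|t-s|)^{-2k\delta}$. Taking $s=t$ and using (\ref{chaos}) gives the first bound
in (\ref{bounds}). Averaging over $(s,t)\in[0,T]^2$ gives the second.
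\end{proof}

\section{Proof of Proposition \ref{prop:G}}\label{sec:G}

Assume that $\delta<\frac12$, and let $\lambda\to\infty$.

\medskip
\noindent\underline{Passing to the stationary solution}. By (\ref{Y}),
$U_\lambda(t)^2-(Y_t^\lambda)^2=e^{-2\lambda t}(Y_0^\lambda)^2-2e^{-\lambda t}Y_0^\lambda Y_t^\lambda$.
By (\ref{bounds}) and the Cauchy--Schwarz inequality, this has $L^2(\Omega)$-norm at most
$C\lambda^{-2H}e^{-\lambda t}$. Centering does not increase that norm, so
\[
\|G_\lambda-\lambda^{2H+\delta}A(\lambda,1)\|_2\leq C\lambda^{\delta-1}\to0 .
\]

\noindent\underline{The terms $k\geq2$}. Fix $\gamma$ with $2\delta<\gamma<\min(1,4\delta)$. By
(\ref{bounds}),
\[
\|\lambda^{2H+\delta}A_k(\lambda,1)\|_2^2\leq C\lambda^{2\delta}\int_0^1(\lambda t)^{-\gamma}dt\to0 .
\]

\noindent\underline{The term $k=1$}. Let $K=\int_0^1\phi_t\otimes\phi_t\,dt$. This function is in
$L^2(\R^2)$, since $\|K\|^2=\int_{[0,1]^2}|t-s|^{-2\delta}dsdt<\infty$. Put
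$m(u,v)=e^{-u-v}|u-v|^{-(q-1)\delta}$. As in the proof of Lemma~\ref{lem:rho},
\[
\int_{\R_+^2}m(u,v)\,dudv=\Gamma\big(1-(q-1)\delta\big)=\Gamma(2H-1+\delta).
\]
In (\ref{kernel}), use $\phi_{t-u}(\xi)=\phi_t(\xi+u)$ and replace $(u,v)$ by $(u/\lambda,v/\lambda)$.
The powers of $\lambda$ cancel because $2H+q\delta=2$, and we obtain
\begin{equation}\label{conv}
\lambda^{2H+\delta}\int_0^1f_{1,t}(\xi,\eta)\,dt
=\int_{\R_+^2}m(u,v)\,K\Big(\xi+\frac u\lambda,\eta+\frac v\lambda\Big)dudv .
\end{equation}
By Minkowski's inequality, the distance in $L^2(\R^2)$ from (\ref{conv}) to $\Gamma(2H-1+\delta)K$ is
at most
\[
\int_{\R_+^2}m(u,v)\,\big\|K(\cdot+u/\lambda,\cdot+v/\lambda)-K\big\|\,dudv .
\]
The norm under the integral is at most $2\|K\|$, and it tends to $0$ by continuity of translations.
Hence the integral tends to $0$.

\medskip
The three steps show that, in $L^2(\Omega)$,
\begin{equation}\label{limitA}
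\lim_{\lambda\to\infty}G_\lambda=\lim_{\lambda\to\infty}\lambda^{2H+\delta}A(\lambda,1)
=q\kappa\,\Gamma(2H-1+\delta)\,I_2(K)=:G_\infty .
\end{equation}
Finally, the pair $(2,1-\delta)$ has the same exponent $\delta$ as $(q,H)$, and thus the same functions
$\phi_u$. By definition, then, $Z_1^{2,1-\delta}=\sqrt{(1-\delta)(1-2\delta)/2}\;I_2(K)$, which gives
(\ref{Ginf}). \qed

\section{Proof of the consistency part in Theorem \ref{main}}\label{sec:cons}

From now on we write $Y=Y^a$, $A_T=A(a,T)$ and $M_T=\frac1T\int_0^TY_tdt$. We also set
\[
\alpha=\rho_a(0)=a^{-2H}H\Gamma(2H),\qquad \psi(x)=\Big(\frac{x}{H\Gamma(2H)}\Big)^{-\frac1{2H}},
\]
so that $\widehat a_T=\psi(\alpha_T)$ and $a=\psi(\alpha)$. By (\ref{Y}),
\begin{equation}\label{decomp}
X_t-b=Y_t-(b+Y_0)e^{-at}.
\end{equation}
The variable $\int_0^\infty e^{-at}|Y_t|dt$ has finite mean, so it is finite almost surely. Moreover,
$\alpha_T=\frac1T\int_0^T(X_t-b)^2dt-(\widehat b_T-b)^2$. Therefore, almost surely,
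\begin{equation}\label{reduction}
\widehat b_T-b=M_T+O(1/T),\qquad \alpha_T-\alpha=A_T-(\widehat b_T-b)^2+O(1/T).
\end{equation}

Birkhoff's theorem \cite[Chapter 10]{Ka} states that the time averages of a measurable, strictly
stationary, integrable process converge almost surely. (Ergodicity is not required.) Thus $M_T$ and
$A_T$ have almost sure limits. These limits are zero, because both variables tend to $0$ in
$L^2(\Omega)$: we have $\E[M_T^2]\leq2\int_0^1\rho_a(Tt)dt\to0$ by Lemma~\ref{lem:rho}, and
$\|A_T\|_2\to0$ by (\ref{bounds}). By (\ref{reduction}), $\widehat b_T\to b$ and $\alpha_T\to\alpha$
almost surely, and so $\widehat a_T\to a$. \qed

\section{Proof of the fluctuation part in Theorem \ref{main}}\label{sec:fluct}

Let $r_T$ be the rate claimed for $\widehat a_T$: it is $\sqrt T$ in (\ref{case1}), $\sqrt{T/\log T}$ in
(\ref{case2}), and $T^\delta$ in (\ref{case3}) and (\ref{case4}). Then $r_T/T\to0$, and
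\[
\varepsilon_T:=r_TT^{2H-2}\longrightarrow\varepsilon:=
\begin{cases}1&\text{if $q=1$ and $H>\frac34$,}\\ 0&\text{otherwise.}\end{cases}
\]
We first find a pair $(V,W)$ such that
\begin{equation}\label{joint}
\big(r_TA_T,\,T^{-H}Z_T\big)\tolaw(V,W).
\end{equation}

\noindent\underline{Proof of (\ref{joint}) when $\delta<\frac12$}. By (\ref{invariance}), the pair
$((Y^a_{Tt})_{t\geq0},Z_T)$ has the law of $T^H((Y^{aT}_t)_{t\geq0},Z_1)$. Hence
\[
\big(T^\delta A_T,\,T^{-H}Z_T\big)\eqlaw\big(T^{2H+\delta}A(aT,1),\,Z_1\big).
\]
By (\ref{limitA}), the right-hand side converges in $L^2(\Omega)$ to
$(V,W)=(a^{-2H-\delta}G_\infty,Z_1)$.

\medskip
\noindent\underline{Proof of (\ref{joint}) when $q=1$ and $H\leq\frac34$}. Here $Y$ and $Z$ are jointly
Gaussian. Let $(\ell_j)_{j\geq1}$ be the nonzero eigenvalues of the covariance operator of $Y$ on
$L^2([0,T])$, whose kernel is $\rho_a(t-s)$. Let $(e_j)$ be corresponding orthonormal eigenfunctions.
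The variables $N_j=\ell_j^{-1/2}\int_0^TY_te_j(t)dt$ are independent standard normals, and
$\int_0^TY_t^2dt=\sum_j\ell_jN_j^2$ almost surely by Parseval's identity. Projecting the standard normal
variable $T^{-H}Z_T$ on the $N_j$, we can write
\[
r_TA_T=\sum_{j\geq0}\mu_j(N_j^2-1),\qquad T^{-H}Z_T=\sum_{j\geq0}\theta_jN_j,\qquad
\sum_{j\geq0}\theta_j^2=1 .
\]
Here $\mu_j=r_T\ell_j/T$ for $j\geq1$, $\mu_0=0$, and $\theta_0N_0$ is the remainder of the projection,
which is independent of $(N_j)_{j\geq1}$.

By Young's convolution inequality and Lemma~\ref{lem:rho},
$\ell_j\leq\int_{-T}^T\rho_a(t)dt\leq CT^{2H-1}$. Therefore
\begin{equation}\label{max}
\max_j\mu_j\leq C\varepsilon_T\to0 .
\end{equation}
Next, $\sum_j\ell_j^2=\int_{[0,T]^2}\rho_a(t-s)^2dsdt$, so that
\begin{equation}\label{variance}
2\sum_j\mu_j^2=\frac{4r_T^2}T\int_0^T\Big(1-\frac tT\Big)\rho_a(t)^2dt\longrightarrow\tau^2:=
\begin{cases}2a^{-4H-1}\|\rho\|^2&\text{if }H<\frac34,\\[2pt] 9/(16a^4)&\text{if }H=\frac34.\end{cases}
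\end{equation}
Indeed, Lemma~\ref{lem:rho} shows that $\rho\in L^2(\R)$ in the first case, and that
$\rho_a(t)^2\sim9/(64a^4t)$ in the second.

Fix $x,y\in\R$. For $\mu\geq0$ and $\theta\in\R$, a Gaussian integral gives
\[
\E\big[e^{ix\mu(N^2-1)+iy\theta N}\big]
=\exp\Big(-ix\mu-\frac12\log(1-2ix\mu)-\frac{y^2\theta^2}{2(1-2ix\mu)}\Big).
\]
As $\mu\to0$, the exponent equals $-x^2\mu^2-\frac12y^2\theta^2+O(\mu^3+\mu\theta^2)$, uniformly in
$\theta$. Take the product over $j$ and use (\ref{max}) and (\ref{variance}). The characteristic function
of $(r_TA_T,T^{-H}Z_T)$ at $(x,y)$ then tends to $e^{-(\tau^2x^2+y^2)/2}$. Thus (\ref{joint}) holds with
$(V,W)=(-\tau N,N')$.

\medskip
\noindent\underline{Fluctuations of $(\widehat a_T,\widehat b_T)$}. Integrating (\ref{model}) gives
$aT(\widehat b_T-b)=Z_T-X_T$, and $X_T$ is bounded in $L^2(\Omega)$ by (\ref{decomp}). Together with
(\ref{reduction}), this yields
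\[
T^{1-H}(\widehat b_T-b)=\frac{T^{-H}Z_T}a+o(1),\qquad
r_T(\alpha_T-\alpha)=r_TA_T-\varepsilon_T\big(T^{1-H}(\widehat b_T-b)\big)^2+o(1),
\]
where the terms $o(1)$ tend to $0$ in probability. Since
$\psi'(\alpha)=-a^{1+2H}/(2H^2\Gamma(2H))$, the delta method and (\ref{joint}) give
\[
\Big(r_T(\widehat a_T-a),\,T^{1-H}(\widehat b_T-b)\Big)\tolaw
\Big(-\frac{a^{1+2H}}{2H^2\Gamma(2H)}\Big(V-\varepsilon\,\frac{W^2}{a^2}\Big),\ \frac Wa\Big).
\]
It remains to substitute the values of $V$, $W$ and $\varepsilon$.
\begin{itemize}
\item If $q=1$ and $H<\frac34$, then $\|\rho\|=H^2\Gamma(2H)^2\sigma_H$ by (\ref{rho}), and we get
(\ref{case1}).
\item If $q=1$ and $H=\frac34$, the coefficient of $N$ is
$\frac{16a^{5/2}}{9\sqrt\pi}\cdot\frac3{4a^2}=\frac43\sqrt{a/\pi}$, and we get (\ref{case2}).
\item If $q=1$ and $H>\frac34$, then $\varepsilon=1$ and $2H+\delta=2$, and we get (\ref{case3}).
\item If $q\geq2$, then $\varepsilon=0$, and we get (\ref{case4}). \qed
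\end{itemize}

\end{document}
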